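\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
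\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal memory estimates for inverse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the quantitative non-commutative Wiener lemma of Baskakov and Krishtal. If the memory of an operator $A$ has a tail of size at most $\theta/\|A^{-1}\|$ at scale $L$, and $\theta<1$, then the Wiener norm of $A^{-1}$ is at most $K(\theta)L^d\|A^{-1}\|$. This holds in all Banach spaces, and neither the threshold $1$ nor the order $L^d$ can be improved. For block matrices in Hilbert spaces we obtain the exact constant $(1-\theta)^{-1}$, and we show that Nikolski's inversion majorant of the Wiener algebra equals $(2\delta-1)^{-1}$ near the critical point $\delta=1/2$. We also find the optimal growth of inverses in Sobolev-type and Jaffard classes, and prove that the Beurling class has norm-controlled inversion in Hilbert spaces but not in Banach spaces.
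\end{abstract}
\maketitle

\section{Introduction}

Wiener's lemma \cite{W32} says that the reciprocal of a nonvanishing periodic function with summable Fourier coefficients again has summable Fourier coefficients. The statement survives when functions are replaced by matrices with summable diagonals \cite{B90,GKW89,K90,S95}, and it has analogues for other kinds of off-diagonal decay \cite{J90,Su11}. Baskakov and Krishtal \cite{BK} extended it to operators between Banach spaces that need not have a matrix at all. In their setting $\RR^d$ acts on the operators, the Beurling spectrum of an operator is called its memory, and a norm $\|\cdot\|_\W$ replaces the sum of the norms of the diagonals. This paper is about the size of $\|A^{-1}\|_\W$.

Our point of departure is \cite[Theorem 7.2]{BK}. Put $B=A^{-1}$ and $\varkappa=\|A\|\|B\|$, and let $\psi_A(t)$ be the least scale beyond which the memory of $A$ has size at most $t$ (see Section \ref{s2}). Up to constants depending on $d$, that theorem reads
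\begin{equation}\label{old}
\|B\|_\W\le C\|B\|\,\varkappa^d\,\psi_A\big(c\varkappa^{-d}/\|B\|\big)^d.
\end{equation}
Some information on the tail is needed, because $\|A\|_\W$ and $\|B\|$ alone do not control $\|B\|_\W$ \cite{St67,N99}. So there are two questions. How small must the tail be, and what is the right bound once it is?

We answer both in the generality of \cite{BK}. The tail at scale $L\ge1$ is measured by a modulus $\omega_A(L)$, which for a matrix with diagonals $A_n$ is at most $\sum_n\|A_n\|\min(1,|n|/L)$. We prove that
\begin{equation}\label{new}
\|B\|\,\omega_A(L)\le\theta<1\quad\Longrightarrow\quad\|B\|_\W\le K(\theta)L^d\|B\|,
\end{equation}
with an explicit $K(\theta)$. The order $L^d$ is attained, and for $\theta=1$ there is no bound at all. In particular, the factor $c\varkappa^{-d}$ in \eqref{old} can be replaced by any $\theta<1$.

Two lines of later work come closest to this. The first concerns norm-controlled inversion under polynomial decay. After Gr\"ochenig and Klotz \cite{GK14}, the best bounds known to us are those of Shin and Sun \cite{SS19}, Fang, Shin and Sun \cite{FSS}, and Fang and Shin \cite{FS20}, all for scalar matrices. They rest on the commutator method of Sj\"ostrand \cite{S95}, which for such matrices also gives \eqref{new} when $\theta$ is sufficiently small. The example in \cite{SS19} leaves a gap of one in the exponent of the condition number. We extend these bounds to Banach modules and close the gap by showing that they are optimal, including the logarithm in the critical case. We also treat the endpoint, the unweighted Beurling class.

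The second line concerns Nikolski's majorant
\[
c_1(\delta)=\sup\{\|1/F\|_\W:\ \|F\|_\W\le1,\ |F|\ge\delta\text{ on }\TT\}.
\]
Nikolski \cite{N99} showed that it is infinite for $\delta\le1/2$ and finite for $\delta>1/\sqrt2$. Following \cite{OW20}, Ohrysko \cite{O26} recently proved that it is finite for all $\delta>1/2$. His argument is commutative and non-effective, and his explicit bounds require $\delta>2-\sqrt2$. We show that $c_1(\delta)\le\max\{C,(2\delta-1)^{-1}\}$, which gives the exact value near $\delta=1/2$. We also find the exact value for $\delta>5/9$.

Section \ref{s2} fixes the setting and the classes of memory decay. Section \ref{s3} proves \eqref{new}. Section \ref{s4} contains the exact constants, and Sections \ref{s5} and \ref{s6} treat the weighted classes and the Beurling class. The examples that show optimality are collected in Section \ref{s7}. The principal result is Theorem \ref{main}; it is complemented by Theorems \ref{hilb}, \ref{nik}, \ref{poly} and \ref{beur}. Remarks \ref{open1} and \ref{open2} state what remains open.

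\section{Banach modules of operators and classes of memory decay}\label{s2}

Let $\X,\Y$ be complex Banach spaces. As in \cite[Section 4]{BK}, each of the four spaces of bounded operators between them carries an isometric representation of $\RR^d$. We denote all four by $\T$ and require $\T(t)(XY)=(\T(t)X)(\T(t)Y)$. For every operator $X$ considered, $t\mapsto\T(t)X$ is assumed to be norm continuous; this property passes to inverses. Throughout, $A:\X\to\Y$ is invertible and $B=A^{-1}$.

We write $|x|$ for the maximum norm on $\RR^d$, $|x|_1$ for the $\ell^1$ norm, $\jp n=1+|n|$ and $U=[-1,1]^d$. For $k\in\NN$ and $Q\subset\RR^d$, $kQ$ is the $k$-fold sum $Q+\dots+Q$. Positive constants $C,c$ depend only on $d$, and on $p,\alpha$ when these are present.

\subsection{Spectral properties}
For $f\in L^1(\RR^d)$ put $fX=\int f(t)\T(-t)X\,dt$ and $\hat f(\lambda)=\int f(t)e^{-it\cdot\lambda}dt$. The Beurling spectrum $\Lambda(X)$ is the support of the Fourier transform of $t\mapsto\T(t)X$. We use the following facts from \cite[Sections 2 and 4]{BK}. The last one is Bernstein's inequality.

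\begin{lem}\label{spec}
\begin{enumerate}
\item[(i)] $\Lambda(fX)\subset\supp\hat f\cap\Lambda(X)$, and $fX=0$ if this set is empty. The operators with spectrum in a given closed set form a closed subspace.
\item[(ii)] $\Lambda(XY)\subset\overline{\Lambda(X)+\Lambda(Y)}$.
\item[(iii)] If $\Lambda(X)\subset\xi+[-L,L]^d$, then $\|\T(t)X-e^{i\xi\cdot t}X\|\le L|t|_1\|X\|$.
\end{enumerate}
\end{lem}

\subsection{Wiener, Beurling and weighted classes}
For $L\ge1$ and $n\in\ZZ^d$ define $\phi_{L,n}$ by $\hat\phi_{L,n}(\lambda)=\prod_k(1-|\lambda_k/L-n_k|)_+$, and put $\phi_n=\phi_{1,n}$. These functions have $L^1$ norm one. Let
\[
\|X\|_{\W,L}=\sum_n\|\phi_{L,n}X\|,\qquad\|X\|_\W=\|X\|_{\W,1}.
\]
(The norms in \cite{BK} carry an extra factor $5^d$.) If the sum is finite, then $X=\sum_n\phi_{L,n}X$. By Lemma \ref{spec}(i), if $\Lambda(X)$ is covered by $M$ translates of $[-L,L]^d$, then
\begin{equation}\label{cover}
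\|X\|_\W\le M(2L+3)^d\|X\|.
\end{equation}

\begin{defn}
For $1\le p\le\infty$ and $\alpha\ge0$ put
\[
\|X\|_{\W_{p,\alpha}}=\big\|\jp n^\alpha\|\phi_nX\|\big\|_{\ell^p},\qquad
\|X\|_{\B_{p,\alpha}}=\Big\|\jp n^\alpha\sup_{|m|\ge|n|}\|\phi_mX\|\Big\|_{\ell^p}.
\]
The Wiener class is $\W=\W_{1,0}$ and the Beurling class is $\B=\B_{1,0}$. For $p=1$ and $\alpha>0$ these are classes of Sobolev type, and $p=\infty$ gives the Jaffard class.
\end{defn}

If $\T$ is $2\pi$-periodic in each variable, then $X_n=\phi_nX$ is the $n$-th Fourier coefficient of $t\mapsto\T(t)X$. For a matrix indexed by $\ZZ^d$, with $\T(t)$ acting on the entry $(x,y)$ as multiplication by $e^{i(x-y)\cdot t}$, this is the $n$-th diagonal. A periodic function is identified with its Laurent matrix.

\subsection{The tail of the memory}
Put $\Lip X=\sup_{t\ne0}\|\T(t)X-X\|/|t|_1$.

\begin{defn}
For $L\ge1$ let
\[
\omega_A(L)=\inf\Big\{\frac{\Lip A^\circ}L+\sum_j\|D_j\|\Big\}.
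\]
The infimum is over all decompositions $A=A^\circ+\sum_jD_j$ in which $\Lambda(A^\circ)\subset[-L,L]^d$ and each $\Lambda(D_j)$ lies in a translate of $[-L,L]^d$.
\end{defn}

For $A\in\W$, Lemma \ref{spec}(iii) gives $\omega_A(L)\le\sum_n\|\phi_nA\|\min(1,\jp n/L)$, so $\omega_A(L)\to0$ as $L\to\infty$. In the periodic case $\jp n$ can be replaced by $|n|$. The function in \eqref{old} is
\[
\psi_A(t)=\min\Big\{N\in\NN:\ \Big\|A-\sum_{|n|\le2}\phi_{N,n}A\Big\|_{\W,N}\le t\Big\}.
\]

\section{The optimal estimate in the Wiener class}\label{s3}

A Neumann series around the inverse of $A^\circ$ needs $\theta<1/2$, since removing the tail may enlarge the inverse by the factor $(1-\theta)^{-1}$. To go further, we move the concentrated part of the tail into the main term and show that removing the diffuse rest is harmless. A splitting of this kind underlies \cite{OW20,O26}. We make it effective by means of progressions, as is customary in additive combinatorics (cf.\ \cite{GS08}). The final step, where polynomial growth of spectra is absorbed by a geometric series, is as in Newman's proof of Wiener's lemma \cite{Ne75}.

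Fix $0<\eps\le1/2$ and put $\eta=\eps^2/32$ and $r=d+\lceil2/\eta\rceil$.

\begin{lem}\label{prog}
Let $\xi_j\in\RR^d$ and $a_j\ge0$ with $\sum a_j\le2$, and let $R\in\NN$. There is a compact symmetric set $Q\supset U$ with the following properties.
\begin{enumerate}
\item[(i)] Each $kQ$ is covered by $k^r$ translates of $Q$, and $Q$ is covered by $(3R^r)^r$ translates of $U$.
\item[(ii)] $\sum\{a_j:\ \xi_j\in(\zeta+RQ)\setminus Q\}\le\eta$ for every $\zeta\in\RR^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $Q_0=U$. If (ii) fails for $Q_i$ at a point $\zeta_{i+1}$, put $Q_{i+1}=RQ_i+\{0,\pm\zeta_{i+1}\}$. Each step absorbs new mass greater than $\eta$, so the process stops at some $i\le2/\eta$ with
\[
Q=Q_i=\Big\{y+\sum_{l=1}^in_l\zeta_l:\ |y|\le R^i,\ n_l\in\ZZ,\ |n_l|\le R^{i-l}\Big\}.
\]
In $kQ$ the bounds are multiplied by $k$. Covering the range of each of the $d+i\le r$ parameters separately gives (i).
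\end{proof}

\begin{lem}\label{kernel}
Let $0<\delta<1$ and $m_0=\lceil37r^2\delta^{-4}\rceil$. For every $Q$ as in Lemma \ref{prog} there is $f\ge0$ with $\int f=1$, $\supp\hat f\subset(2m_0+4)Q$, and
\[
\int f(t)|t|_1\,dt\le d\delta,\qquad\int f(t)|e^{i\xi\cdot t}-1|\,dt\le\delta\quad(\xi\in Q).
\]
\end{lem}

\begin{proof}
Write $|E|$ for Lebesgue measure. Since $|m_0Q|\le m_0^r|Q|$ and $(1+\delta^2/2)^{m_0-1}>m_0^r$, there is $1\le m<m_0$ with $|(m+1)Q|\le(1+\delta^2/2)|mQ|$. Let $\chi$ be the indicator function of $(m+1)Q$. Put $g=\chi*2^{-d}\one_U$ and $f=|\check g|^2/\|\check g\|_2^2$. Then $\supp\hat f\subset(2m+4)Q$, and $g=1$ on $mQ$.

For $\xi\in Q$, both $\chi$ and $\chi(\cdot-\xi)$ equal $1$ on $mQ$. Hence
\[
\|\chi(\cdot-\xi)-\chi\|_2^2\le2\big(|(m+1)Q|-|mQ|\big)\le\delta^2\|g\|_2^2.
\]
We have $\check g(t)=\check\chi(t)\prod_k(\sin t_k)/t_k$, so $|\check g|\le|\check\chi|$ and $|t_k\check g|\le|e^{it_k}-1||\check\chi|$. The coordinate vectors lie in $Q$. By Plancherel's theorem, $\int f|e^{i\xi\cdot t}-1|^2\le\delta^2$ and $\int ft_k^2\le\delta^2$. Now apply the Cauchy--Schwarz inequality.
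\end{proof}

\begin{prop}\label{core}
Suppose that $\|B\|\le1$ and $A=A^\circ+\sum_jD_j$, where $\Lambda(A^\circ)\subset U$, $\Lip A^\circ\le1$ and $\Lambda(D_j)\subset\xi_j+U$. Suppose that the numbers $a_j=\|D_j\|$ satisfy
\[
\sum_ja_j\le2,\qquad\sum_{a_j\le\eta}a_j\le1-\eps.
\]
Then $\|B\|_\W\le\exp\big(C\eps^{-4}\log(1/\eps)\big)$.
\end{prop}

\begin{proof}
Put $\delta=\eps/(20d)$, take $m_0$ from Lemma \ref{kernel}, and let
\[
k_0=\lceil4\eps^{-1}\log(1/\eta)\rceil,\qquad R=(k_0+2)(2m_0+6).
\]
Choose $Q$ and $f$ by the two lemmas. Put $V=(2m_0+6)Q$, $J=\{j:\xi_j\notin Q\}$, $D=\sum_{j\in J}D_j$ and $S=A-D$. Lemma \ref{prog}(ii) with $\zeta=\xi_j$ gives $a_j\le\eta$ for $j\in J$, so $\sum_Ja_j\le1-\eps$. Also $\Lambda(S)\subset2Q$, and Lemma \ref{spec}(iii) gives
\begin{equation}\label{osc}
\int f(t)\|\T(-t)S-S\|\,dt\le d\delta+2(d\delta+\delta)\le\eps/4.
\end{equation}

For $0\le\lambda\le1$ the operator $S+\lambda D$ is within $(1-\lambda)(1-\eps)$ of $A$. It therefore has an inverse $B_\lambda$, and
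\[
\|B_\lambda\|\le\beta_\lambda:=\big(\eps+\lambda(1-\eps)\big)^{-1},\qquad1\le\beta_\lambda\le1/\eps.
\]
Put $P_\lambda=fB_\lambda$, $E_\lambda=I-P_\lambda S$ and $h(\lambda)=\lambda\|f(B_\lambda D)\|$. The spectra of $P_\lambda$ and $E_\lambda$ lie in $V$, and $\Lambda(P_\lambda D_j)\subset\xi_j+V$. Applying $f$ to $I=B_\lambda(S+\lambda D)$, we get
\[
E_\lambda=\int f(t)\big(\T(-t)B_\lambda\big)\big(\T(-t)S-S\big)\,dt+\lambda f(B_\lambda D).
\]
By \eqref{osc}, $\|E_\lambda\|\le\eps\beta_\lambda/4+h(\lambda)$.

We claim that $h(\lambda)\le\eps/2$ implies $h(\lambda)\le\eps/4$. Assume the first inequality. Since $\lambda\beta_\lambda(1-\eps)=1-\eps\beta_\lambda$,
\[
\|E_\lambda\|+\lambda\sum_{j\in J}\|P_\lambda D_j\|\le\rho:=1-\eps\beta_\lambda/4\le1-\eps/4.
\]
As $P_\lambda(S+\lambda D)=I-(E_\lambda-\lambda P_\lambda D)$, it follows that
\begin{equation}\label{series}
B_\lambda=\sum_{k\ge0}(E_\lambda-\lambda P_\lambda D)^kP_\lambda.
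\end{equation}
Expand the $k$-th term into monomials $W=X_1\cdots X_kP_\lambda$, where each $X_i$ is $E_\lambda$ or one of the operators $-\lambda P_\lambda D_j$, $j\in J$. The norms of these monomials sum to at most $\rho^k\beta_\lambda$. By Lemma \ref{spec}(ii), each has its spectrum in a set $\zeta_W+(k+1)V$. Thus $f(WD_j)=0$ unless $\xi_j\in-\zeta_W+(k+3)V$.

If $k<k_0$, then $(k+3)V\subset RQ$, and Lemma \ref{prog}(ii) gives $\|f(WD)\|\le\eta\|W\|$. For larger $k$ we use $\|f(WD)\|\le\|W\|$. Since $\sum_k\rho^k\beta_\lambda=4/\eps$ and $\rho^{k_0}\le\eta$,
\[
h(\lambda)\le\frac4\eps\big(\eta+\rho^{k_0}\big)\le\frac\eps4.
\]
This proves the claim.

The function $h$ is continuous and $h(0)=0$, so $h(1)\le\eps/4$. Hence \eqref{series} and the bounds on its monomials hold for $B_1=B$. By Lemma \ref{prog}(i) and \eqref{cover},
\[
\|B\|_\W\le5^d(2m_0+6)^r(3R^r)^r\sum_{k\ge0}(k+1)^r(1-\eps/4)^k.
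\]
The last sum is at most $r!\,(4/\eps)^{r+1}$. Finally, $r\le C\eps^{-2}$ and $\log R\le C\log(1/\eps)$.
\end{proof}

\begin{thm}\label{main}
Let $0<\theta<1$ and $L\ge1$. If $\|B\|\,\omega_A(L)\le\theta$, then
\[
\|B\|_\W\le K(\theta)L^d\|B\|,\qquad K(\theta)=\exp\Big(\frac C{(1-\theta)^4}\log\frac2{1-\theta}\Big).
\]
The result is optimal in two respects, already for scalar matrices on $\ell^2(\ZZ^d)$.
\begin{enumerate}
\item[(i)] For all such $\theta$ and $L$, some $A$ satisfying the hypothesis has $\|B\|_\W\ge c(\theta L)^d\|B\|$.
\item[(ii)] For each $L\ge1$, the ratio $\|B\|_\W/\|B\|$ is unbounded on the set where $\|B\|\,\omega_A(L)\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
Normalize $\|B\|=1$ and put $\eps=(1-\theta)/2$. Choose a decomposition with $L^{-1}\Lip A^\circ+\sum\|D_j\|\le1-\eps$. Passing to the representation $t\mapsto\T(t/L)$ divides spectra and Lipschitz constants by $L$. Proposition \ref{core} then bounds $\|B\|_{\W,L}$, and \eqref{cover} gives $\|B\|_\W\le(2L+3)^d\|B\|_{\W,L}$. For (i) and (ii) see Examples \ref{exchain} and \ref{exthr}.
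\end{proof}

\begin{cor}
If $A\in\W$ and $0<\theta<1$, then
\[
\|B\|_\W\le C(\theta,d)\,\|B\|\,\varkappa^d\,\psi_A\big(\theta/\|B\|\big)^d.
\]
\end{cor}

\begin{proof}
Let $N=\psi_A(\theta/\|B\|)$, $A^\circ=\sum_{|n|\le2}\phi_{N,n}A$ and $D_j=\phi_{N,j}(A-A^\circ)$. Then $\|A^\circ\|\le2\|A\|$, so $\Lip A^\circ\le6N\|A\|$. For $L=12N\varkappa/(1-\theta)$ we get $\|B\|\,\omega_A(L)\le(1+\theta)/2$.
\end{proof}

\begin{rem}\label{open1}
We do not claim that $K(\theta)$ is the best function of $\theta$. Example \ref{exthr} shows that it must grow at least like $(1-\theta)^{-1}$. Whether this rate suffices in general Banach modules is open. The next section settles the question for periodic representations in Hilbert spaces when the tail is the whole off-diagonal part.
\end{rem}

\section{Exact constants in Hilbert spaces}\label{s4}

\subsection{An expansion along paths}
Writing an entry of an inverse matrix as a sum over paths with minors as coefficients is classical \cite{MODW}; see \cite{GTJ} for block matrices. We arrange the expansion so that all its coefficients are determinants bounded through $\|B\|$ alone.

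A \emph{word} is a finite sequence $w=(m_1,\dots,m_k)$ of nonzero elements of $\ZZ^d$. It is \emph{self-avoiding} if its partial sums, including $0$, are distinct.

\begin{lem}\label{paths}
Let $\X,\Y$ be Hilbert spaces and let $F(t)=\sum_nA_ne^{in\cdot t}$ be an absolutely convergent series of operators from $\X$ to $\Y$. Assume that $A_0$ and all $F(t)$ are invertible, with $\|F(t)^{-1}\|\le1$. Let $B_n$ be the Fourier coefficients of $F^{-1}$, and put $a_w=\prod_i\|A_{m_i}\|$. Then, for every $N$,
\[
\|B_n\|\le\sum_{k<N}\ \sum_{m_1+\dots+m_k=n}a_w+\sum_{w\text{ of length }N}a_w.
\]
If $\X=\Y=\CC$, both sums can be restricted to self-avoiding words.
\end{lem}

\begin{proof}
The matrix $\bA=(A_{x-x'})$ maps $\ell^2(\ZZ^d;\X)$ onto $\ell^2(\ZZ^d;\Y)$, and its inverse $\bB=(B_{x-x'})$ is a contraction. Fix a unit vector $y\in\ell^2(\ZZ^d;\Y)$ supported at the site $0$.

A \emph{configuration} consists of sites $x_0,\dots,x_k$, vectors $u_0,\dots,u_k\in\ell^2(\ZZ^d;\X)$ of norm at most $1$, and orthonormal vectors $v_0,\dots,v_{k-1}\in\ell^2(\ZZ^d;\Y)$, with $u_i$ and $v_i$ supported at $x_i$. Its determinant is
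\[
\Delta=\det\big(\langle\bB z_j,u_i\rangle\big)_{i,j=0}^k,\qquad(z_0,\dots,z_k)=(v_0,\dots,v_{k-1},y).
\]
By Hadamard's inequality for Gram determinants, every determinant of this form with $\|z_j\|,\|u_i\|\le1$ has modulus at most $1$. We claim that
\begin{equation}\label{step}
|\Delta|\le\one_{\{x_k=0\}}+\sum_{m\ne0}\|A_m\|\,|\Delta_m|,
\end{equation}
where $\Delta_m$ is the determinant of a longer configuration with $x_{k+1}=x_k-m$.

We may assume that the $u_i$ are linearly independent, since otherwise $\Delta=0$. Suppose that $l+1$ of them are supported at $x_k$. The vectors $v$ supported at $x_k$ for which $A_0^*v$ lies in the span of these $u_i$ form a space of dimension $l+1$. Only $l$ of the vectors $v_j$ are supported at $x_k$. So this space contains a unit vector $v_k$ orthogonal to $v_0,\dots,v_{k-1}$.

Let $\Phi(u)$ be the determinant with rows given by $u_0,\dots,u_k,u$ and columns given by $v_0,\dots,v_k,y$. It is conjugate linear in $u$ and vanishes on the span of the $u_i$. For $u=\bA^*v_k$ its last row is $(0,\dots,0,1,\langle y,v_k\rangle)$. Hence
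\[
\Phi(\bA^*v_k)=-\Delta+\langle y,v_k\rangle\Delta',\qquad|\Delta'|\le1,
\]
and $\langle y,v_k\rangle=0$ unless $x_k=0$. On the other hand, $\bA^*v_k$ is the sum over $m$ of the vectors $A_m^*v_k$ placed at $x_k-m$, and $\Phi$ annihilates the term $m=0$. Taking $u_{k+1}=A_m^*v_k/\|A_m\|$ in each remaining nonzero term proves \eqref{step}.

Start with $x_0=n$, so that $\Delta=\langle B_ny,u_0\rangle$, and iterate \eqref{step} $N$ times. In the scalar case a repeated site makes the $u_i$ dependent, so only self-avoiding words contribute.
\end{proof}

\begin{thm}\label{hilb}
Let $\X,\Y$ be Hilbert spaces and let $\T$ be periodic. Put $a(n)=\|B\|\|A_n\|$ for $n\ne0$ and $a(0)=0$. If $\theta=\sum_na(n)<1$, then
\[
\|B_n\|\le\|B\|\sum_{k\ge0}a^{*k}(n),\qquad\|B\|_\W\le\frac{\|B\|}{1-\theta}.
\]
The constant $(1-\theta)^{-1}$ is best possible.
\end{thm}

\begin{proof}
Normalize $\|B\|=1$. Since $\|A-A_0\|\le\theta<1$, the operator $A_0$ is invertible. Apply Lemma \ref{paths} to $F(t)=\T(t)A$ and let $N\to\infty$. Example \ref{exthr} shows optimality.
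\end{proof}

No diagonal dominance is assumed here: $\|A_0^{-1}\|\sum_{n\ne0}\|A_n\|$ may exceed $1$.

\subsection{The classical Wiener algebra}
The lower bound in the next theorem is known \cite{N99}. Its proof is recalled in Example \ref{exthr}.

\begin{thm}\label{nik}
There is an absolute constant $C$ such that
\[
\frac1{2\delta-1}\le c_1(\delta)\le\max\Big\{C,\frac1{2\delta-1}\Big\},\qquad\frac12<\delta\le1.
\]
In particular, $c_1(\delta)=(2\delta-1)^{-1}$ on an interval $(1/2,\delta_0]$. The same equality holds for $5/9<\delta\le1$.
\end{thm}

\begin{proof}
After division by $\delta$ we have $|F|\ge1$ and $\kappa:=\|F\|_\W\le1/\delta<2$. It suffices to bound $\|1/F\|_\W$ by $\max\{C,(2-\kappa)^{-1}\}$, and by $(2-\kappa)^{-1}$ if $\delta>5/9$.

Multiplying by a character and a unimodular constant, we may assume that the largest coefficient is $b=\hat F(0)>0$. Put $a(n)=|\hat F(n)|$ for $n\ne0$, $a(0)=0$, $\theta=\kappa-b$ and $\mu=\max a$. If $b\ge1$, the Neumann series gives the bound $(b-\theta)^{-1}\le(2-\kappa)^{-1}$. So let $\gamma=1-b>0$, and let $\mu_0$ be a small absolute constant.

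\emph{Case $\mu\ge\mu_0$.} Take $\eps=\mu_0^2/3$ and $\eta=\eps^2/32$. Let $P$ be the sum of the moduli of the coefficients that exceed $\eta$ in modulus. The squared moduli of the other coefficients sum to at most $2\eta$. By Parseval's identity, $P^2\ge1-2\eta+2b\mu\ge1+\mu_0^2$. Thus $P\ge1+\eps$, and the moduli of the other coefficients sum to at most $1-\eps$. Proposition \ref{core} with $A^\circ=0$ gives $\|1/F\|_\W\le C$.

\emph{Case $\mu<\mu_0$.} Parseval's identity gives $1\le b^2+2\mu$. Hence $\gamma\le2\mu$ and $\theta<1+2\mu$, and $F-1$ takes its values in
\[
\Omega=\{z:\ |1+z|\ge1,\ |z|\le1+4\mu_0\}.
\]
Let $q(z)=z-\frac35z^2+\frac25z^3$. On the circle $|1+z|=1$, with $s=|z|^2$, we have $\re q=s(1+3s-2s^2)/10$, which is nonnegative for $s\le3/2$. On the circle $|z|=1$, with $x=\re z\ge-1/2$, we have
\[
5\re q=1+(2x+1)(4x^2-5x+2)\ge1.
\]
So for small $\mu_0$ we have $\re q\ge0$ on $\partial\Omega$, and hence on $\Omega$ by the minimum principle.

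Put $\sigma_j=a^{*j}(0)$ and $\sigma=\sigma_2+\sigma_3$. The function $F-b$ has mean zero, and the mean of its $j$-th power has modulus at most $\sigma_j$. Averaging $\re q(F-1)\ge0$ over $\TT$, we obtain
\begin{equation}\label{loops}
\gamma\le\big(\tfrac35+\tfrac65\gamma\big)\sigma_2+\tfrac25\sigma_3\le\tfrac23\sigma.
\end{equation}

We now bound self-avoiding words by words with finite memory, a standard device \cite{MS93}. Call a word \emph{good} if no two or three consecutive letters sum to zero. Let $s_k$ be the sum of $a_w$ over good words of length $k$, with $s_0=1$ and $s_k=0$ for $k<0$. Then $\theta s_{k-1}-s_k$ is the weight of the words of length $k$ that first fail to be good at their last letter. These include two disjoint families:
\begin{itemize}
\item the words $(w,m,-m)$ with $(w,m)$ good;
\item the words $(w,m_1,m_2,m_3)$ with $m_1+m_2+m_3=0$ and $(w,m_1,m_2)$ good.
\end{itemize}
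Fix the appended letters and all but the last letter of a good word $w$. At most two values of that last letter are then excluded in the first family, and at most three in the second. Therefore
\[
s_k\le\theta s_{k-1}-\sigma_2(s_{k-2}-2\mu s_{k-3})-\sigma_3(s_{k-3}-3\mu s_{k-4}),\qquad k\ge1.
\]
If $0\le t\le1$ and $G(t)=\sum s_kt^k$ converges, it follows that
\[
G(t)\big(1-\theta t+(1-3\mu)\sigma t^3\big)\le1.
\]
The second factor decreases on $[0,1]$, because $3\sigma\le3\mu\theta(1+\theta)\le\theta$. By \eqref{loops}, its value at $t=1$ is at least $1-\theta+\gamma=2-\kappa$. Thus $G(t)\le(2-\kappa)^{-1}$.

Since $s_{k+l}\le s_ks_l$, the series $G$ diverges at its radius of convergence, if that radius is finite. The radius must therefore exceed $1$. Self-avoiding words are good, so Lemma \ref{paths} gives $\|1/F\|_\W\le G(1)\le(2-\kappa)^{-1}$.

\emph{The range $\delta>5/9$.} By \cite[Theorem 2.4]{O26}, a function on $\TT$ with Wiener norm at most $1$ and modulus at least $\delta>1/2$ has a Fourier coefficient of modulus at least $(\delta+\sqrt{2\delta-1})/2$. For $\delta>5/9$ this exceeds $1-\delta$, so $\theta<1$ in our normalization.

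Let $\bA$ and $\bB$ be the Laurent matrices of $F$ and $1/F$. For a path $\pi=(x_0,\dots,x_k)$ of distinct sites, define a row vector $v^\pi$ by letting $v^\pi_y$ be the minor of $\bB$ with rows $x_0,\dots,x_k$ and columns $x_0,\dots,x_{k-1},y$. Put $M_\pi=v^\pi_{x_k}$ and $\theta_\pi=\sum_{x\notin\pi}|\bA_{x_kx}|\le\theta$. All these minors have modulus at most $1$. The expansion in the proof of Lemma \ref{paths} reads
\begin{equation}\label{rec}
v^\pi=M_\pi e_{x_k}-\sum_{x\notin\pi}\bA_{x_kx}v^{\pi x},
\end{equation}
where $\pi x$ is the path extended by $x$. Iterating it gives $\|v^\pi\|_1\le(1-\theta)^{-1}$.

Expansion of the minor along its last column shows that $v^\pi\bA$ is supported on $\pi$, and that $(v^{\pi x}\bA)_x=M_\pi$. Multiply \eqref{rec} by $\bA$ and keep only the coordinates in $\pi$. This gives
\[
\|v^\pi\bA\|_1\le|M_\pi|(\kappa-\theta_\pi)+\sum_{x\notin\pi}|\bA_{x_kx}|\big(\|v^{\pi x}\bA\|_1-|M_\pi|\big).
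\]
Let $\Gamma_\pi=(2-\kappa)\|v^\pi\|_1+\|v^\pi\bA\|_1$ and $\Gamma=\sup_\pi\Gamma_\pi<\infty$. Combining the last inequality with \eqref{rec},
\[
\Gamma_\pi\le2|M_\pi|(1-\theta_\pi)+\theta_\pi\Gamma\le2+\theta(\Gamma-2)_+.
\]
Hence $\Gamma\le2$. For a path with one site this says $(2-\kappa)\|1/F\|_\W+1\le2$.
\end{proof}

\begin{rem}\label{open2}
For $\delta_0<\delta\le5/9$ we determine $c_1(\delta)$ only up to an absolute factor. We expect that it equals $(2\delta-1)^{-1}$ there as well.
\end{rem}

\section{Sobolev-type and Jaffard classes}\label{s5}

Let $1/p+1/p'=1$ and $s=\alpha-d/p'>0$. Put
\[
L(\kappa)=\begin{cases}\kappa^{1/\min(s,1)},&s\ne1,\\ \kappa\,\big(\log(2+\kappa)\big)^{1/p'},&s=1.\end{cases}
\]
For scalar matrices, upper bounds of the following form are due to \cite{SS19,FSS,FS20}, and we use their idea of working at a coarse scale. What is added here is the setting of Banach modules, where \cite[Theorem 9.1]{BK} gives no estimate, and the optimality.

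\begin{thm}\label{poly}
Let $\F$ be $\W_{p,\alpha}$ or $\B_{p,\alpha}$, let $A\in\F$, and put $\kappa=\|A\|_\F\|B\|$. Then
\[
\|B\|_\F\le C\|B\|\,L(\kappa)^{\alpha+d/p}.
\]
For all such $p$ and $\alpha$ this order of growth in $\kappa$ is attained by scalar matrices on $\ell^2(\ZZ^d)$.
\end{thm}

\begin{proof}
Define $\|\cdot\|_{\F,L}$ like $\|\cdot\|_\F$, with $\phi_{L,n}$ in place of $\phi_n$. Uniformly in $L\ge1$,
\begin{gather*}
\|X\|\le C\|X\|_{\F,L},\qquad\|XY\|_{\F,L}\le C\|X\|_{\F,L}\|Y\|_{\F,L},\\
\|X\|_\F\le CL^{\alpha+d/p}\|X\|_{\F,L}.
\end{gather*}
The first inequality is H\"older's, since $s>0$. The second follows from
\[
\|\phi_{L,n}(XY)\|\le\sum_{|n-i-j|\le3}\|\phi_{L,i}X\|\|\phi_{L,j}Y\|,
\]
where in each term $|i|$ or $|j|$ is at least $(|n|-3)/2$. The third follows from $\|\phi_nX\|\le\sum_{|n-Lk|\le2L}\|\phi_{L,k}X\|$. In addition, $\|X\|_{\F,L}\le C\|X\|$ if $\Lambda(X)\subset[-3L,3L]^d$.

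Write $A=A^\circ+D$ with $D=\sum_{|n|>L}\phi_nA$. The norm $\|\phi_{L,k}D\|$ is at most the sum of $\|\phi_nA\|$ over $|n|>L$, $|n-Lk|\le2L$. There are $O(L^d)$ such $n$, and they satisfy $\jp k\le C\jp n/L$. H\"older's inequality, together with monotonicity of the majorant when $\F=\B_{p,\alpha}$, gives $\|D\|_{\F,L}\le CL^{-s}\|A\|_\F$. By Lemma \ref{spec}(iii),
\[
\Lip A^\circ\le\sum_{|n|\le L}\jp n\|\phi_nA\|\le\|A\|_\F\big\|\jp n^{1-\alpha}\one_{|n|\le L}\big\|_{\ell^{p'}}.
\]
The last norm is $O(L^{1-s})$, $O(\log^{1/p'}(2L))$ or $O(1)$ according as $s<1$, $s=1$ or $s>1$.

Take $f\ge0$ with $\int f=1$, $\supp\hat f\subset[-L,L]^d$ and $\int f(t)|t|_1\,dt\le C/L$. With $P=fB$,
\[
I-PA=\big(f(BA^\circ)-PA^\circ\big)+f(BD)-PD.
\]
The first two terms have spectra in $[-3L,3L]^d$. Their norms are at most $C\|B\|L^{-1}\Lip A^\circ$ and $\|B\|\|D\|$. Hence
\[
\|I-PA\|_{\F,L}\le C\|B\|\big(L^{-1}\Lip A^\circ+L^{-s}\|A\|_\F\big).
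\]
Note that $\kappa\ge c$. If $L$ is a large constant multiple of $L(\kappa)$, the right side is as small as we wish. The series $B=\sum_k(I-PA)^kP$ then gives $\|B\|_{\F,L}\le C\|B\|$, and the estimate follows. Optimality is shown in Examples \ref{exchain} and \ref{excrit}.
\end{proof}

\section{Norm control in the Beurling class}\label{s6}

The class $\B$ is inverse closed by \cite{Su11} and \cite[Theorem 8.2]{BK}. It is an endpoint of the scale in Theorem \ref{poly}, and here the answer depends on the spaces.

\begin{thm}\label{beur}
Let $\X,\Y$ be Hilbert spaces, let $A\in\B$, and put $\kappa=\|A\|_\B\|B\|$. Then $\|B\|_\B\le e^{C\kappa}\|B\|$. Growth of order $e^{c\kappa}$ occurs for scalar matrices on $\ell^2(\ZZ^d)$. In Banach spaces no bound for $\|B\|_\B/\|B\|$ in terms of $\kappa$ exists.
\end{thm}

\begin{proof}
Normalize $\|B\|=1$, and note that $\kappa\ge1$. Let $\bA:L^2(\RR^d;\X)\to L^2(\RR^d;\Y)$ be multiplication by $\T(t)A$. Its inverse $\bB$ is a contraction. Split both spaces orthogonally according to Fourier support in the cubes $m+[0,1)^d$. Multiplication by $\T(t)\phi_nA$ has nonzero blocks only where $|m'-m-n|\le2$. Hence $\|\bA_{m'm}\|\le a(m'-m)$, where $a(m)$ is a nonincreasing function of $|m|$ with $\sum a\le C\kappa$.

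Conversely, multiplication by $\T(t)\phi_nB$ is an average of conjugates of $\bB$ by translations, which preserve the splitting. Moreover, $\bB$ commutes with modulations. It follows that
\begin{equation}\label{back}
\|\phi_nB\|\le\sum_{|k-n|\le2}\|\bB_{k0}\|.
\end{equation}

For $N=1,2,4,\dots$ put
\[
\gamma_N=\frac1N\sum_{|m|\le N}|m|a(m)+N^{d/2}\Big(\sum_{|m|\ge N/2}a(m)^2\Big)^{1/2}.
\]
Summing over dyadic shells and using monotonicity, we get $\sum_N\gamma_N\le C\kappa$, and $a(m)\le CN^{-d}\gamma_N$ for $|m|\ge2N$. Let $\Psi$ multiply the $m$-th block by $\Psi(m)=\min\{1,(|m|/N-1)_+\}$. The blocks of $[\bA,\Psi]$ are dominated by the symmetric kernel
\[
H(m',m)=a(m'-m)|\Psi(m')-\Psi(m)|.
\]
This kernel satisfies
\begin{equation}\label{H}
\begin{gathered}
\|H\|_{\ell^2\to\ell^2}\le C\gamma_N,\\
\|H(\cdot,m)\|_{\ell^2}\le N^{-d/2}\gamma_N\quad\text{if }|m|\le N/2\text{ or }|m|\ge5N/2.
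\end{gathered}
\end{equation}
For the first bound, use Young's inequality on the part $|m'-m|\le N$. On the rest use the Hilbert--Schmidt norm, noting that $H$ vanishes unless $|m|<2N$ or $|m'|<2N$. For the second bound, note that $H(m',m)=0$ unless $|m'-m|\ge N/2$.

Let $\xi$ be a unit vector in the block $0$, and let $x=\bB\xi$ have blocks $x_m$. Put
\[
\tau(M)=\Big(\sum_{|m|>M}\|x_m\|^2\Big)^{1/2},\qquad Z_N=1+\sum_{M\in\{1/2,1,2,\dots,N\}}M^{d/2}\tau(M).
\]
The Cauchy--Schwarz inequality on dyadic shells gives
\begin{equation}\label{nearfar}
\sum_{|m|\le N/2}\|x_m\|\le CZ_N,\qquad\tau(N/2)\le CN^{-d/2}Z_N.
\end{equation}
Since $\Psi\xi=0$, we have $\Psi x=\bB[\bA,\Psi]x$. By \eqref{H} and \eqref{nearfar},
\[
\tau(2N)\le\|\Psi x\|\le C\gamma_NN^{-d/2}Z_N.
\]
Thus $Z_{2N}\le(1+C\gamma_N)Z_N$, and so $Z_N\le Z:=3e^{C\kappa}$ for all $N$. The same argument applies to $x'=\bB^*\xi'$, where $\xi'$ is a unit vector in the block $n$ and distances are measured from $n$.

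Let $|n|\ge3N$. Then $\langle\bB\xi,\xi'\rangle=\langle\Psi x,\xi'\rangle=\langle[\bA,\Psi]x,x'\rangle$. Split each of $x$ and $x'$ into the part within distance $N/2$ of its centre and the rest. The two near parts are at distance at least $2N$, so their pairing is controlled by the pointwise bound on $a$. The other three pairings are controlled by \eqref{H}. With \eqref{nearfar} we obtain
\[
\|\bB_{n0}\|\le C\gamma_NN^{-d}Z^2,\qquad|n|\ge3N.
\]
Now \eqref{back} gives $\|B\|_\B\le C(1+Z^2\sum_N\gamma_N)\le e^{C\kappa}$. The other two assertions are Examples \ref{exexp} and \ref{exban}.
\end{proof}

\begin{rem}
The introduction of \cite{SS19} attributes to Stafney a failure of norm control for the Beurling algebra of matrices on $\ell^2$. Stafney's theorem \cite{St67} concerns the Wiener algebra, and it does not conflict with Theorem \ref{beur}.
\end{rem}

\section{Examples}\label{s7}

\subsection{The threshold and the constant}

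\begin{exmp}\label{exthr}
This is a version of the classical constructions \cite{St67,N99}. Fix $0<\theta<1$ and $k\in\NN$, and let $P(z)=(1+z-z^{k+1})/3$. Then $\|P\|_\infty<1$ on the unit circle. For $j\le k$ no cancellation occurs in $P^j$, so $\|P^j\|_\W=1$. With an integer $R>(k+1)^2$, put
\[
g(z)=\theta z^{R^M}\prod_{l=0}^{M-1}P\big(z^{R^l}\big).
\]
For $j\le k$ we have $\|g^j\|_\W=\theta^j$, and the spectrum of $g^j$ lies in $[jR^M,(j+1)R^M)$. The spectra of the higher powers lie further to the right. Hence
\[
\|(1-g)^{-1}\|_\W\ge1+\theta+\dots+\theta^k,\qquad\|g\|_\infty\to0\quad(M\to\infty).
\]
Let $A$ be the Laurent matrix of $1-g$, regarded as a function of the first of $d$ variables. Then $\omega_A(L)\le\sum_{n\ne0}\|A_n\|=\theta$ for all $L\ge1$, and $\|B\|\to1$. Letting $M$ and then $k$ tend to infinity shows that the constant in Theorem \ref{hilb} is optimal. Letting also $\theta\to1$ proves Theorem \ref{main}(ii). Finally, $F=(1-g)/(1+\theta)$ with $\theta\uparrow1/\delta-1$ gives $c_1(\delta)\ge(2\delta-1)^{-1}$.
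\end{exmp}

\subsection{Matrices with polynomial decay}
Fix $p,\alpha$ with $s>0$ and a number $\beta\ge1$, taken large if $s\le1$. Put $L=L(\beta)$. For each $n=(n_1,n')\in\ZZ\times\ZZ^{d-1}$ with $L\le n_1\le2L$ and $|n'|\le L$, we construct a matrix indexed by a finite subset of $\ZZ^d$ that contains $0$ and $n$. It will have two properties.
\begin{enumerate}
\item[(a)] Its entries are dominated by $h(x-y)$, where $h(m)$ is a nonincreasing function of $|m|$, independent of $n$, with $\|\jp m^\alpha h(m)\|_{\ell^p}\le C$.
\item[(b)] Its inverse has norm at most $C\beta$, and the $(n,0)$ entry of the inverse is at least $c\beta$.
\end{enumerate}
Let $A$ be the direct sum of disjoint translates of these matrices and of the identity on the remaining sites. Then $\|A\|_{\B_{p,\alpha}}\le C$ and $\|B\|\asymp\beta$. Moreover, $\|B_n\|\ge c\beta$ for at least $cL^d$ points $n$ with $|n|\ge L$. Hence
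\[
\|B\|_{\W_{p,\alpha}}\ge c\beta L^{\alpha+d/p},\qquad\|B\|_\W\ge c\beta L^d,
\]
which proves the optimality in Theorem \ref{poly} for both classes.

We write $U_j$ for the set of the $2^{jd}$ lattice points in $[2^j,2^{j+1})\times[0,2^j)^{d-1}$. Note that the function $2^{-jd}\one_{|m|\le C2^j}$ has norm $O(2^{js})$ in the sense of (a).

\begin{exmp}[$s\ne1$]\label{exchain}
Take disjoint finite sets $V_0=\{0\},V_1,\dots,V_k=\{n\}$ and numbers $0<\gamma_i\le1$ with $\gamma_0=\gamma_k=1/\beta$. Let $u_i=|V_i|^{-1/2}\one_{V_i}$, and let $G$ be the diagonal matrix equal to $\gamma_i$ on $V_i$. The matrix $G^{1/2}\big(I-\sum_iu_iu_{i-1}^*\big)G^{1/2}$ has the inverse
\[
G^{-1}+\sum_{i>l}(\gamma_i\gamma_l)^{-1/2}u_iu_l^*.
\]
The norm of this inverse is at most $2\sum_i\gamma_i^{-1}$, and its $(n,0)$ entry is $\beta$. So (b) holds if $\sum_i\gamma_i^{-1}\le C\beta$.

For $s>1$ we have $L=\beta$. Take the single points $(i,\lfloor in'/n_1\rfloor)$, $0\le i\le n_1$, and $\gamma_i=1$ for $0<i<n_1$. Then (a) holds with $h=\one_{|m|\le1}$. The resulting $A$ has $\Lambda(A)\subset U$ and $\|A\|\le2$, so $\omega_A(L')\le2/L'$ for every $L'\ge1$. Choosing $\beta=c\theta L'$ proves Theorem \ref{main}(i) at the scale $L'$. If $c\theta L'<1$, the identity matrix will do.

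For $s<1$ we have $L^s=\beta$. With $2^{J+3}\le L<2^{J+4}$, take the sets
\[
\{0\},\ U_0,\dots,U_J,\ n-U_J,\dots,n-U_0,\ \{n\},
\]
and give $U_j$ and $n-U_j$ the weight $(2^jL)^{-s/2}$. The reciprocals of the weights sum to $O(\beta)$. Property (a) holds with
\[
h(m)=\one_{m=0}+C\sum_{j\le J}(2^jL)^{-s/2}2^{-jd}\one_{|m|\le C2^j},
\]
because $\sum_{j\le J}(2^jL)^{-s/2}2^{js}\le C$.
\end{exmp}

\begin{exmp}[$s=1$]\label{excrit}
Choose $M=2^J\asymp L^{1/(2d+2)}$ and let
\[
V=\{1,\dots,n_1-1\}\times\{0,\dots,M-1\}^{d-1}.
\]
We place $V$ in $\ZZ^d$ by the map $(x,y)\mapsto(x,y+\lfloor xn'/n_1\rfloor)$. Let $S$ be the truncated shift in $x$, $(Su)(x,y)=u(x-1,y)$, and let $E_j$ average in $y$ over dyadic cubes of side $2^j$. Put
\[
T=J^{-1/p}\sum_{j=0}^J4^{-j}\sum_{2^j\le m<2^{j+1}}(I-S^mE_j),\qquad
v=J^{-1/p}\sum_{j=0}^J4^{-j}\sum_{2^j\le m<2^{j+1}}m.
\]
Then $v\asymp J^{1/p'}\asymp L/\beta$. The matrix $T$ is triangular, with positive diagonal and nonpositive off-diagonal entries, so $T^{-1}$ has nonnegative entries. Applied to the function $x+2M$, it gives a function that is at least $v$ everywhere. Hence the row sums of $T^{-1}$ are $O(L/v)=O(\beta)$. By reflection in $x$, so are the column sums, and $\|T^{-1}\|\le C\beta$.

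The vectors $g=T\one$ and $g'=T^*\one$ take values in $[0,2]$. They are supported in the first and the last $2M$ layers, respectively, and $\langle T\one,\one\rangle=vM^{d-1}$. With $t=|V|^{-1/2}$, consider on $\{0\}\cup V\cup\{n\}$ the matrix
\[
\begin{pmatrix}\beta^{-1}&0&0\\-tg&T&0\\0&-tg'^*&\beta^{-1}\end{pmatrix}.
\]
Its inverse is
\[
\begin{pmatrix}\beta&0&0\\\beta t\one&T^{-1}&0\\\beta^2v/(n_1-1)&\beta t\one^*&\beta\end{pmatrix},
\]
which gives (b). Since $t\le CM^{-d-1}$ and $\alpha=d+1-d/p$, property (a) holds with
\[
h(m)=2\cdot\one_{m=0}+C\big(J^{-1/p}\jp m^{-d-1}+M^{-d-1}\big)\one_{|m|\le CM}.
\]
\end{exmp}

\subsection{Operators in the Beurling class}

\begin{exmp}\label{exexp}
Let $u_j$ be the indicator function of $U_{3j}$, normalized in $\ell^2(\ZZ^d)$, and let $A=I-\frac12\sum_{j=1}^Ju_ju_{j-1}^*$. Each term of the sum has Beurling norm $O(1)$. So $\|A\|_\B\le CJ$, and $\|B\|\le2$. The vector $u_0$ is a basis vector, and $Bu_0=\sum_j2^{-j}u_j$. Therefore
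\[
\|B\|_\B\ge\|Bu_0\|_{\ell^1}\ge2^{-J}8^{Jd/2}\ge2^{J/2}.
\]
\end{exmp}

\begin{exmp}\label{exban}
Let $2\le p_0<\dots<p_k\le3$, and let $\X=\Y$ be the $\ell^2$-sum of the spaces $\ell^{p_i}(\ZZ^d)$. Let $\T(t)$ be conjugation by the modulation $e^{ix\cdot t}$, applied in all summands. Put $a(n)=2(2N+1)^{-d}\one_{|n|\le N}$. Let $T$ map each summand into the next by convolution with $a$, and annihilate the last one.

By Young's inequality, $\|T\|\to0$ as $N\to\infty$. Also $\|T_n\|\le a(n)$. So for large $N$ the operator $A=I-T$ has $\|A\|_\B\le3$ and $\|B\|\le2$. The block of $B$ from the first summand to the last is convolution with $a^{*k}$. Hence $\|B_n\|\ge a^{*k}(n)$, and $\|B\|_\B\ge\|B\|_\W\ge2^k$, where $k$ is arbitrary.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{B90} A. G. Baskakov, \emph{Wiener's theorem and the asymptotic estimates of the elements of inverse matrices}, Funct. Anal. Appl. 24 (1990), 222--224.

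\bibitem{BK} A. G. Baskakov and I. A. Krishtal, \emph{Memory estimation of inverse operators}, J. Funct. Anal. 267 (2014), 2551--2605. Numbering follows arXiv:1103.2748.

\bibitem{FS20} Q. Fang and C. E. Shin, \emph{Norm-controlled inversion of Banach algebras of infinite matrices}, C. R. Math. 358 (2020), 407--414.

\bibitem{FSS} Q. Fang, C. E. Shin and Q. Sun, \emph{Polynomial control on weighted stability bounds and inversion norms of localized matrices on simple graphs}, arXiv:1909.08409.

\bibitem{GTJ} P.-L. Giscard, S. J. Thwaite and D. Jaksch, \emph{Evaluating matrix functions by resummations on graphs: the method of path-sums}, arXiv:1112.1588.

\bibitem{GKW89} I. Gohberg, M. A. Kaashoek and H. J. Woerdeman, \emph{The band method for positive and strictly contractive extension problems: an alternative version and new applications}, Integral Equations Operator Theory 12 (1989), 343--382.

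\bibitem{GS08} B. Green and T. Sanders, \emph{A quantitative version of the idempotent theorem in harmonic analysis}, Ann. of Math. 168 (2008), 1025--1054.

\bibitem{GK14} K. Gr\"ochenig and A. Klotz, \emph{Norm-controlled inversion in smooth Banach algebras, II}, Math. Nachr. 287 (2014), 917--937.

\bibitem{J90} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 461--476.

\bibitem{K90} V. G. Kurbatov, \emph{Algebras of difference and integral operators}, Funct. Anal. Appl. 24 (1990), 156--158.

\bibitem{MS93} N. Madras and G. Slade, \emph{The Self-Avoiding Walk}, Birkh\"auser, Boston, 1993.

\bibitem{MODW} J. S. Maybee, D. D. Olesky, P. van den Driessche and G. Wiener, \emph{Matrices, digraphs, and determinants}, SIAM J. Matrix Anal. Appl. 10 (1989), 500--519.

\bibitem{Ne75} D. J. Newman, \emph{A simple proof of Wiener's $1/f$ theorem}, Proc. Amer. Math. Soc. 48 (1975), 264--265.

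\bibitem{N99} N. Nikolski, \emph{In search of the invisible spectrum}, Ann. Inst. Fourier 49 (1999), 1925--1998.

\bibitem{O26} P. Ohrysko, \emph{Norm-controlled inversion in measure algebras}, arXiv:2609.27714.

\bibitem{OW20} P. Ohrysko and M. Wasilewski, \emph{Inversion problem in measure and Fourier--Stieltjes algebras}, J. Funct. Anal. 278 (2020), 108399.

\bibitem{SS19} C. E. Shin and Q. Sun, \emph{Polynomial control on stability, inversion and powers of matrices on simple graphs}, J. Funct. Anal. 276 (2019), 148--182; arXiv:1705.07385.

\bibitem{S95} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp. IV, \'Ecole Polytechnique, 1995.

\bibitem{St67} J. D. Stafney, \emph{An unbounded inverse property in the algebra of absolutely convergent Fourier series}, Proc. Amer. Math. Soc. 18 (1967), 497--498.

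\bibitem{Su11} Q. Sun, \emph{Wiener's lemma for infinite matrices II}, Constr. Approx. 34 (2011), 209--235.

\bibitem{W32} N. Wiener, \emph{Tauberian theorems}, Ann. of Math. 33 (1932), 1--100.

\end{thebibliography}

\end{document}
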